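# A short proof of Sun's congruences motivated by Apéry's series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun proved that
$$\sum_{k=1}^{(p-1)/2}\frac{(-1)^k}{k^3\binom{2k}k}\equiv-2B_{p-3}\pmod p$$
for all primes $p>5$, together with three companion congruences. We obtain all four by differentiating one telescoping identity at integer points. The same telescoping gives his congruences modulo $p^3$ for sums of $\binom{2k}k^2/((2k+1)16^k)$. Beyond elementary number theory, we assume only textbook properties of Bernoulli polynomials.

## 1. Introduction

Throughout, $p$ denotes a prime greater than $3$. We write $B_m$ and $B_m(x)$ for the Bernoulli numbers and polynomials, and put
$$H_m^{(s)}=\sum_{0<k\le m}\frac1{k^s},\qquad H_m=H_m^{(1)}.$$
Apéry's proof [Ap] that $\zeta(3)$ is irrational starts from the series
$$\sum_{k=1}^\infty\frac{(-1)^k}{k^3\binom{2k}k}=-\frac25\zeta(3).$$
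In 2010, while studying its finite analogues, R. Tauraso [T10] obtained a result which gives
$$\sum_{k=1}^{p-1}\frac{(-1)^k}{k^2}\binom{2k}k\equiv-\frac4{15}pB_{p-3}\pmod{p^2}\qquad(p>5).$$
In [T12] he also proved
$$\sum_{k=1}^{p-1}\frac{\binom{2k}k^2}{k16^k}\equiv-2H_{(p-1)/2}\pmod{p^3}.$$
The main theorem of Z.-W. Sun [S14] evaluates the two halves of these sums.

**Theorem 1.1** (Sun). *For every prime $p>5$ we have*
$$\sum_{k=1}^{(p-1)/2}\frac{(-1)^k}{k^3\binom{2k}k}\equiv-2B_{p-3}\pmod p,\tag{1.1}$$
$$\sum_{k=1}^{(p-1)/2}\frac{(-1)^k}{k^2}\binom{2k}k\equiv\frac{56}{15}pB_{p-3}\pmod{p^2},\tag{1.2}$$
$$\sum_{k=1}^{(p-1)/2}\frac{\binom{2k}k^2}{k16^k}\equiv-2H_{(p-1)/2}-\frac72p^2B_{p-3}\pmod{p^3},\tag{1.3}$$
$$-\frac4{p^2}\sum_{k=(p+1)/2}^{p-1}\frac{\binom{2k}k^2}{k16^k}\equiv\sum_{k=1}^{(p-1)/2}\frac{16^k}{k^3\binom{2k}k^2}\equiv-14B_{p-3}\pmod p.\tag{1.4}$$

*Remark* 1.1. The proof in [S14] first shows that (1.1)–(1.4) are equivalent, and then proves (1.3) by a separate argument. It uses a finite identity of Apéry, two identities certified by computer algebra, three congruences from [T10] and [T12], and refinements of the congruences of Morley and Lehmer. The proof below assumes none of these, and it recovers the two displayed congruences of Tauraso along the way. It also gives (1.3) and (1.4) for $p=5$.

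We work with the polynomials
$$F_N(x)=\sum_{k=1}^N\frac1k\binom xk\binom{-1-x}k.$$
Their difference equation in $x$ appears in Z.-H. Sun [Su14, (5.1)], where it is used to find $F_{p-1}(a)$ modulo $p^3$ for $p$-adic integers $a$. Half-range sums of this kind were studied modulo $p^2$ by G.-S. Mao and Z.-W. Sun [MS] and by Z.-H. Sun [Su16]. Continuing this line, and using evaluations of multiple harmonic sums, Mao [M] determined the first sum in (1.4) modulo $p^4$. These papers are the closest to ours in method.

The simplification here comes from differentiating the equation at integers, where its boundary term has simple zeros. We then need only the three numbers
$$F'_n(n),\qquad F'_{p-1}(n),\qquad F'_{p-1}(p-1)\qquad\Bigl(n=\frac{p-1}2\Bigr)$$
modulo $p^2$. They determine every sum in Theorem 1.1, including the alternating ones, and no Fermat quotients occur.

The second theorem of [S14] follows with little extra work.

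**Theorem 1.2** (Sun). *For every prime $p>3$, with $q_p(2)=(2^{p-1}-1)/p$, we have*
$$\frac1{p^2}\sum_{k=(p+1)/2}^{p-1}\frac{\binom{2k}k^2}{(2k+1)16^k}\equiv-\sum_{k=0}^{(p-3)/2}\frac{16^k}{(2k+1)^3\binom{2k}k^2}\equiv-\frac74B_{p-3}\pmod p,\tag{1.5}$$
$$\sum_{k=0}^{(p-3)/2}\frac{\binom{2k}k^2}{(2k+1)16^k}\equiv-2q_p(2)-p\,q_p(2)^2+\frac5{12}p^2B_{p-3}\pmod{p^3}.\tag{1.6}$$

Section 2 treats Theorem 1.1 and Section 3 treats Theorem 1.2. The references in those sections are for credit only, since every lemma is proved in full. From now on,
$$n=\frac{p-1}2,\qquad B=B_{p-3},\qquad a_k=\frac{\binom{2k}k^2}{16^k},\qquad O_k=\sum_{j=1}^k\frac1{2j-1},\qquad V_N=\sum_{k=1}^N\frac{(-1)^k}{k^2}\binom{2k}k.$$

## 2. Proof of Theorem 1.1

For $k\ge0$ put
$$t_k(x)=\binom xk\binom{-1-x}k=\prod_{j=1}^k\frac{(j-\frac12)^2-(x+\frac12)^2}{j^2},\qquad P_k(x)=\prod_{j=1}^k\Bigl(1-\frac{x^2}{j^2}\Bigr).\tag{2.1}$$
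Then $t_k(-\frac12)=a_k$. For $k\ge1$, regrouping the linear factors gives
$$t_k(x)=-\frac{x(x+k)}{k^2}P_{k-1}(x),\qquad t_k(x-1)=-\frac{x(x-k)}{k^2}P_{k-1}(x).\tag{2.2}$$
Hence
$$\frac{t_k(x)-t_k(x-1)}k=-\frac{2x}{k^2}P_{k-1}(x)=\frac2x\bigl(P_k(x)-P_{k-1}(x)\bigr),\tag{2.3}$$
and summing over $k$ gives the difference equation
$$F_N(x)-F_N(x-1)=\frac2x\bigl(P_N(x)-1\bigr)\qquad(N\ge0).\tag{2.4}$$

**Lemma 2.1.** *For integers $1\le m\le N$ we have $F_N(m)=-2H_m$ and*
$$F_N'(m)=2H_m^{(2)}-H_N^{(2)}+2\sum_{k=1}^m\frac{r_{N,k}}{k^2},\qquad\text{where}\quad r_{N,k}=\prod_{j=1}^k\frac{j+N}{j-1-N}.\tag{2.5}$$
*Moreover,*
$$F_N'(N)=\frac52V_N+2H_N^{(2)}.\tag{2.6}$$

*Proof.* By (2.2), $F_N(0)=0$ and $F_N'(0)=-H_N^{(2)}$. Let $1\le k\le N$. Since $xP_N(x)=(-1)^NN!^{-2}\prod_{j=-N}^N(x-j)$, we have
$$P_N(k)=0,\qquad kP_N'(k)=(-1)^k\frac{(N+k)!\,(N-k)!}{N!^2}=r_{N,k}.$$
So (2.4) and its derivative at $x=k$ read
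$$F_N(k)-F_N(k-1)=-\frac2k,\qquad F_N'(k)-F_N'(k-1)=\frac{2+2r_{N,k}}{k^2}.$$
Summing over $k=1,\dots,m$ proves the first two assertions.

Next, (2.2) and (2.4) with $N=k-1$ give
$$F_k(x)-F_{k-1}(x-1)=P_{k-1}(x)\Bigl(\frac2x-\frac{x(x+k)}{k^3}\Bigr)-\frac2x.$$
At $x=k$ the factor in large parentheses has value $0$ and derivative $-5/k^2$. Also $-2P_{k-1}(k)=t_k(k)=(-1)^k\binom{2k}k$. Therefore
$$F_k'(k)-F_{k-1}'(k-1)=\frac52\cdot\frac{(-1)^k}{k^2}\binom{2k}k+\frac2{k^2}.$$
Summing over $k=1,\dots,N$ proves (2.6). ∎

*Remark* 2.1. Written out, (2.6) is the identity [S14, (2.7)], which was found there with the package Sigma.

**Lemma 2.2.** *The following congruences hold:*
$$H_n^{(3)}\equiv-2B,\qquad\sum_{k=1}^n\frac{O_k}{k^2}\equiv\frac74B\pmod p,\tag{2.7}$$
$$H_n^{(2)}\equiv\frac73pB,\qquad H_{p-1}^{(2)}\equiv\frac23pB\pmod{p^2}.\tag{2.8}$$

*Proof.* Recall that $B_0,\dots,B_{p-2}$ are $p$-integral, and that
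$$B_m(x+1)-B_m(x)=mx^{m-1},\qquad B_m(x+y)=\sum_{s=0}^m\binom msB_{m-s}(y)x^s,\qquad B_m(\tfrac12)=(2^{1-m}-1)B_m.$$
In particular, $B_m(\frac12)=0$ for odd $m$, and $B_{p-3}(\frac12)\equiv7B\pmod p$. As $n+1\equiv\frac12\pmod p$, Fermat's little theorem gives
$$H_n^{(3)}\equiv\sum_{k=0}^nk^{p-4}=\frac{B_{p-3}(n+1)-B}{p-3}\equiv\frac{7B-B}{-3}=-2B\pmod p.$$
For $1\le k\le n$, using $\binom{p-1}{2s}\equiv1\pmod p$, we get in the same way
$$O_k\equiv\frac12\sum_{j=1}^k\Bigl(j-\frac12\Bigr)^{p-2}=\frac{B_{p-1}(k+\frac12)-B_{p-1}(\frac12)}{2(p-1)}\equiv-\frac12\sum_{s=1}^nB_{p-1-2s}(\tfrac12)\,k^{2s}\pmod p.$$
Divide by $k^2$ and sum over $k$. Modulo $p$, the sum $\sum_{k=1}^nk^{2s-2}\equiv\frac12\sum_{k=1}^{p-1}k^{2s-2}$ is $-\frac12$ for $s=1$ and $0$ for $2\le s\le n$. What remains is $\frac14B_{p-3}(\frac12)\equiv\frac74B$, which proves (2.7).

Finally, $(p-j)^{-2}\equiv j^{-2}+2pj^{-3}\pmod{p^2}$ for $0<j<p$. Pairing $k$ with $p-k$, or else $2k$ with $p-2k$, for $1\le k\le n$, we obtain
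$$H_{p-1}^{(2)}\equiv2H_n^{(2)}+2pH_n^{(3)}\equiv\frac12H_n^{(2)}+\frac p4H_n^{(3)}\pmod{p^2}.$$
Substituting $H_n^{(3)}\equiv-2B\pmod p$ and solving gives (2.8). ∎

**Lemma 2.3.** *For $1\le k\le n$,*
$$\binom{2(p-k)}{p-k}\equiv-\frac{2p}{k\binom{2k}k}\pmod{p^2},\qquad a_{p-k}\equiv\frac{p^2}{4k^2a_k}\pmod{p^3}.\tag{2.9}$$

*Proof.* Removing the factor $p$ from the product $(p-k+1)\cdots(2p-2k)$, we find
$$\frac1p\binom{2(p-k)}{p-k}\equiv\frac{(-1)^{k-1}(k-1)!\,(p-2k)!}{(p-k)!}\equiv-\frac{(k-1)!^2}{(2k-1)!}=-\frac2{k\binom{2k}k}\pmod p.$$
For the second congruence, square this and use $16^{p-k}\equiv16^{1-k}\pmod p$. ∎

*Remark* 2.2. Lemmas 2.2 and 2.3 are known. The single sums in Lemma 2.2 are classical (see [Su00]), and the double sum can also be deduced from the evaluations listed in [HPT, §3]. Lemma 2.3 comes from [T10] and [S11, Lemma 2.1].

*Proof of Theorem 1.1.* We compute three derivatives and then read off the congruences.

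(i) For $1\le k\le n$,
$$r_{n,k}=\prod_{j=1}^k\frac{2j-1+p}{2j-1-p}\equiv1+2pO_k\pmod{p^2}.$$
So (2.5) and Lemma 2.2 give
$$F_n'(n)\equiv3H_n^{(2)}+4p\sum_{k=1}^n\frac{O_k}{k^2}\equiv14pB\pmod{p^2}.\tag{2.10}$$
For $1\le k\le p-1$,
$$r_{p-1,k}=\prod_{j=1}^k\frac{p+j-1}{j-p}\equiv\frac pk\pmod{p^2}.$$
So (2.5) gives $F_{p-1}'(m)\equiv2H_m^{(2)}-H_{p-1}^{(2)}+2pH_m^{(3)}\pmod{p^2}$ for $1\le m\le p-1$. Now $H_{p-1}^{(3)}\equiv0\pmod p$, because the terms for $k$ and $p-k$ cancel. Hence, by Lemma 2.2,
$$F_{p-1}'(n)\equiv0,\qquad F_{p-1}'(p-1)\equiv\frac23pB\pmod{p^2}.\tag{2.11}$$

(ii) In this step only, assume $p>5$. Substituting (2.8), (2.10) and (2.11) into (2.6), we get
$$V_n\equiv\frac25\Bigl(14-\frac{14}3\Bigr)pB=\frac{56}{15}pB,\qquad V_{p-1}\equiv\frac25\Bigl(\frac23-\frac43\Bigr)pB=-\frac4{15}pB\pmod{p^2}.$$
The first of these is (1.2). By (2.9),
$$2p\sum_{k=1}^n\frac{(-1)^k}{k^3\binom{2k}k}\equiv\sum_{k=1}^n\frac{(-1)^{p-k}}{(p-k)^2}\binom{2(p-k)}{p-k}=V_{p-1}-V_n\equiv-4pB\pmod{p^2},$$
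which is (1.1).

(iii) Let $N=n$ or $N=p-1$. By (2.1), $F_N(y-\frac12)=c_0+c_2y^2+c_4y^4+\cdots$ is an even polynomial in $y$ with $p$-integral coefficients. Taking $y=p/2$ gives
$$F_N(n)\equiv c_0+\frac{p^2}4c_2\pmod{p^4},\qquad F_N'(n)\equiv pc_2\pmod{p^3}.$$
Since $F_N(n)=-2H_n$, it follows that
$$\sum_{k=1}^N\frac{a_k}k=c_0\equiv-2H_n-\frac p4F_N'(n)\pmod{p^4}.$$
(For $N=n$ this is a summed form of [S11, (3.2)], which is also used in [S14].)

For $N=n$, (2.10) now gives (1.3). For $N=p-1$, (2.11) gives $\sum_{k=1}^{p-1}a_k/k\equiv-2H_n\pmod{p^3}$. Subtracting (1.3) from this and applying (2.9), we obtain
$$\frac72p^2B\equiv\sum_{k=n+1}^{p-1}\frac{a_k}k=\sum_{k=1}^n\frac{a_{p-k}}{p-k}\equiv-\frac{p^2}4\sum_{k=1}^n\frac1{k^3a_k}\pmod{p^3}.$$
Multiplying by $-4/p^2$ yields (1.4). ∎

## 3. Proof of Theorem 1.2

**Lemma 3.1.** *For every integer $m\ge0$,*
$$(2m+1)\sum_{k=0}^m\frac{t_k(m)}{2k+1}=1,\qquad\sum_{k=1}^m\frac{t_k(m)}kH_k^{(2)}=-2H_m^{(3)}.\tag{3.1}$$

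*Proof.* Both identities hold for $m=0$. For $m\ge1$ we compare the left sides at $m$ and $m-1$, using $t_m(m-1)=P_m(m)=0$. By (2.2),
$$\frac{(2m+1)t_k(m)-(2m-1)t_k(m-1)}{2k+1}=2\bigl(P_k(m)-P_{k-1}(m)\bigr)\qquad(k\ge1).$$
These terms add up to $-2$ over $1\le k\le m$, and the term $k=0$ contributes $2$. So the first left side in (3.1) does not change. By (2.3), the second changes by
$$\frac2m\sum_{j=1}^m\frac1{j^2}\sum_{k=j}^m\bigl(P_k(m)-P_{k-1}(m)\bigr)=-\frac2m\sum_{j=1}^m\frac{P_{j-1}(m)}{j^2}=\frac2{m^3}\sum_{j=1}^m\bigl(P_j(m)-P_{j-1}(m)\bigr)=-\frac2{m^3},$$
as required. ∎

**Lemma 3.2** (Carlitz [C]). *The number $t_n(n)=(-1)^n\binom{2n}n$ satisfies*
$$t_n(n)\equiv4^{p-1}+\frac{p^3}{12}B\pmod{p^4}.\tag{3.2}$$

*Proof.* We have $\prod_{j=1}^n(1-\frac pj)=t_n(n)$ and $\prod_{j=1}^n(1-\frac p{2j})=t_n(n)/4^n$. Divide the square of the second product by the first. By Lemma 2.2,
$$\frac{t_n(n)}{4^{p-1}}=\prod_{j=1}^n\Bigl(1+\frac{p^2}{4j(j-p)}\Bigr)\equiv1+\frac{p^2}4\bigl(H_n^{(2)}+pH_n^{(3)}\bigr)\equiv1+\frac{p^3}{12}B\pmod{p^4}.$$
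As $4^{p-1}\equiv1\pmod p$, this gives (3.2). ∎

*Remark* 3.1. The recurrence behind the first identity in (3.1) is a case of [Su14, (3.2)]. Weighted sums like the second one are treated more generally in [T19]. The deduction of (1.5) from (1.4) below is that of [S14].

*Proof of Theorem 1.2.* For $0\le k\le n$ we have $a_k=\binom{-1/2}k^2\equiv\binom nk^2\pmod p$, and so
$$a_{n-k}\equiv a_k\equiv t_k(n)\pmod p.\tag{3.3}$$
Apply (2.9) with $4k^2a_k=(2k-1)^2a_{k-1}$, and then replace $k$ by $n-k$. This gives
$$\frac1{p^2}\sum_{k=1}^n\frac{a_{p-k}}{2(p-k)+1}\equiv-\sum_{k=0}^{n-1}\frac1{(2k+1)^3a_k}\equiv\frac18\sum_{k=1}^n\frac1{k^3a_k}\pmod p.$$
Thus (1.5) follows from (1.4), which was proved above for all $p>3$.

For $1\le k\le n$, (2.1) gives
$$t_{n-k}(n)=a_{n-k}\prod_{j=1}^{n-k}\Bigl(1-\frac{p^2}{(2j-1)^2}\Bigr).$$
Since $H_n^{(2)}\equiv0\pmod p$, we also have
$$\sum_{j=1}^{n-k}\frac1{(2j-1)^2}=\sum_{i=k+1}^n\frac1{(p-2i)^2}\equiv-\frac14H_k^{(2)}\pmod p.$$
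Together with (3.3), these show that $a_{n-k}-t_{n-k}(n)\equiv-\frac{p^2}4t_k(n)H_k^{(2)}\pmod{p^3}$. Divide by $2(n-k)+1=p-2k$ and sum over $k$. By (3.1) and (2.7),
$$\sum_{k=0}^{n-1}\frac{a_k-t_k(n)}{2k+1}\equiv\frac{p^2}8\sum_{k=1}^n\frac{t_k(n)}kH_k^{(2)}=-\frac{p^2}4H_n^{(3)}\equiv\frac{p^2}2B\pmod{p^3}.$$
On the other hand, (3.1), (3.2) and $4^{p-1}=(1+p\,q_p(2))^2$ give
$$\sum_{k=0}^{n-1}\frac{t_k(n)}{2k+1}=\frac{1-t_n(n)}p\equiv-2q_p(2)-p\,q_p(2)^2-\frac{p^2}{12}B\pmod{p^3}.$$
The sum of the last two congruences is (1.6). ∎
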